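\documentclass[reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\subjclass[2020]{35R35, 35B51, 35B50, 35J75, 35J70}
\keywords{Alt--Phillips problem; strong comparison principle; singular free boundary points;
Hardt--Simon foliation; weighted Sobolev inequalities; Jacobi fields}
\title[Strong comparison for the Alt--Phillips problem]{A strong comparison principle at the free
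boundary for the Alt--Phillips problem, with applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Alt--Phillips functional $\int|\nabla u|^2+u^\gamma\one_{\{u>0\}}$, $-2<\gamma<2$.
For $\gamma=0$, Edelen, Spolaor and Velichkov proved that strictly ordered minimizers have disjoint
free boundaries, singular points included. We prove this for all the remaining exponents, in every
dimension. When $\gamma>0$ no minimality is needed: the larger function may be any $C^1$ solution and
the smaller one any continuous subsolution.

For $\gamma>0$ the proof rests on a one-sided gradient estimate and on a Sobolev inequality for the
measure $u^\gamma dx$, which holds up to the free boundary whatever its shape. For $\gamma<0$ it rests
on the fact that a positive Jacobi field on a minimizing cone cannot decay at the vertex.

As applications, we show that every minimizing cone, with an arbitrary singular set, has a
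Hardt--Simon foliation by global minimizers with smooth free boundaries, and that strictly monotone
minimizers have no singular points.
\end{abstract}
\maketitle

\section{Introduction and statement of the results}

Let $\Omega\subseteq\R^N$, $N\ge2$, be a domain and let $-2<\gamma<2$. The Alt--Phillips functional is
\[
J(u;A):=\int_A\big(|\nabla u|^2+u^\gamma\one_{\{u>0\}}\big)\,dx .
\]
A function $0\le u\in H^1_{\rm loc}(\Omega)$ is a \emph{minimizer} in $\Omega$ if, for every open
$A\Subset\Omega$, the energy $J(u;A)$ is finite and does not exceed $J(w;A)$ for any
$0\le w\in u+H^1_0(A)$. We write
\[
P_u:=\{x\in\Omega:\ u(x)>0\},\qquad \Gamma_u:=\Omega\cap\partial P_u
\]
for the positivity set and the free boundary. Minimizers are continuous and solve
\begin{equation}\label{eq:main}
\Delta u=\tfrac\gamma2\,u^{\gamma-1}\qquad\text{in }P_u .
\end{equation}
Positive exponents were first studied by Phillips \cite{Ph} and by Alt and Phillips \cite{AP}, and
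negative ones by De Silva and Savin \cite{DS2}. The family contains the obstacle problem ($\gamma=1$)
and the Alt--Caffarelli problem \cite{AC} ($\gamma=0$). After normalization it converges to the
perimeter as $\gamma\to-2$.

Suppose that two solutions satisfy $u\le v$. By the classical strong maximum principle, in each
component of $P_u$ either $u\equiv v$ or $u<v$. In the second case, can the free boundaries still
meet? At a regular point this is a question about a linear equation in a half-ball. At a singular
point there is no such reduction. Singular points do occur: for $\gamma$ slightly below $1$ they are
present already in $\R^3$, by the work of Savin and Yu \cite{SY}.

\subsection{The state of the art and the restriction \texorpdfstring{$\gamma=0$}{gamma=0}}
For area-minimizing hypersurfaces the corresponding question was answered by Simon's strict maximum
principle \cite{Si}. Its free boundary counterpart was obtained in \cite{ESV}.

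\medskip
\noindent\textbf{Theorem A (Edelen--Spolaor--Velichkov).}
\emph{Let $\gamma=0$ and let $u\le v$ be minimizers in $\Omega$. If the regular parts of $\Gamma_u$ and
$\Gamma_v$ are disjoint, then $\Gamma_u\cap\Gamma_v=\emptyset$.}
\medskip

In \cite{ESV} this is used to foliate both sides of any minimizing cone by dilations of global
minimizers. Such foliations were introduced for minimal cones with an isolated singularity by Hardt
and Simon \cite{HS}. See Wang \cite{Wa} for general minimizing hypercones, and De Silva, Jerison and
Shahgholian \cite{DJS} for Alt--Caffarelli cones with an isolated singularity.

As far as we know, neither statement has been extended to general $\gamma$. Fern\'andez-Real and Yu
\cite{FY} compare minimizers with strictly ordered boundary data, in their study of generic
regularity. Such an assumption is global, and says nothing about a contact set that reaches
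$\partial\Omega$. Savin and Yu \cite[\S2.2]{SY} show, for $\gamma>0$, that a solution with a foliation
is a minimizer. They construct foliations by sub- and supersolutions around the radial cone and
around an axially symmetric cone.

New difficulties appear on both sides of $\gamma=0$. For $\gamma>0$ the zero set of a minimizing cone
may have measure zero \cite{SY}, and for $\gamma\ge1$ its positivity set may be disconnected. For
$\gamma<0$ the gradient is unbounded, and the free boundary condition is only visible in the second
term of the expansion of $u$ \cite{DS2}.

\subsection{Main results}
We prove the strong comparison principle for every $\gamma\neq0$. For positive exponents it is a
property of the equation alone. By a \emph{subsolution} we mean a continuous $u\ge0$ with
$\Delta u\ge\frac\gamma2u^{\gamma-1}$ in $P_u$ in the sense of distributions. Nothing is required on
$\Gamma_u$.

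\begin{theorem}[Strong comparison principle, positive exponents]\label{thm:pos}
Let $0<\gamma<2$. Let $u$ be a subsolution in $\Omega$, let $v\in C^1(\Omega)$ solve \eqref{eq:main} in
$P_v$, and assume $u\le v$. Then:
\begin{enumerate}[label=\rm(\roman*)]
\item for every component $\omega$ of $P_u$, either $u\equiv v$ in $\omega$ or $u<v$ in
$\Omega\cap\overline\omega$;
\item if $u<v$ in $P_u$, then $\Gamma_u\cap\Gamma_v=\emptyset$.
\end{enumerate}
In particular, {\rm(i)} and {\rm(ii)} hold for any two minimizers $u\le v$.
\end{theorem}

\begin{theorem}[Strong comparison principle, negative exponents]\label{thm:neg}
Let $-2<\gamma<0$ and let $u\le v$ be minimizers in $\Omega$. Then conclusions {\rm(i)} and {\rm(ii)}
of Theorem \ref{thm:pos} hold.
\end{theorem}

Together with Theorem A, this settles the question for minimizers in the whole range $-2<\gamma<2$.
From now on $\gamma\ne0$.

\subsection{The mechanism}
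As in \cite{AP}, we set
\[
\beta:=\frac2{2-\gamma},\qquad s:=\beta\gamma=2\beta-2>-1,\qquad U:=\beta u^{1/\beta},
\]
and we define $V$ and $W$ from $v$ and $w$ in the same way. Then $|\nabla U|^2=u^{-\gamma}|\nabla u|^2$,
and \eqref{eq:main} becomes
\begin{equation}\label{eq:U}
\Delta U=\frac s2\,\frac{1-|\nabla U|^2}{U}\qquad\text{in }P_u .
\end{equation}
The relevant measure is $d\mu:=U^s\one_{P_u}dx$, a constant multiple of $u^\gamma\one_{P_u}dx$.

For $\gamma>0$ the difference $V-U$ is a supersolution of $\dv(U^s\nabla\,\cdot\,)$, up to a
zero-order term. That term is controlled by the following estimate.

\begin{theorem}[One-sided gradient estimate]\label{thm:grad}
Let $0<\gamma<2$ and let $0\le v\in C^1(B_2)$ solve \eqref{eq:main} in $P_v$, with $V\le L$. Then
\[
|\nabla V|^2\le1+C\,V\qquad\text{in }P_v\cap B_1,\qquad C=C(N,\gamma,L).
\]
\end{theorem}

The boundedness of $|\nabla V|$ goes back to \cite{Ph,AP}, but we need the linear rate. By
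\eqref{eq:U} it amounts to $\Delta V\ge-C$, a stationary analogue of the Aronson--B\'enilan inequality
\cite{AB}.

We then bound $V-U$ from below by Moser's iteration. Weights generated by the solution were used in
comparison principles for the $p$-Laplacian by Damascelli and Sciunzi \cite{DaS}. We use the scheme of
Le \cite{Le}, in which a trace inequality yields a Sobolev inequality with the same measure on both
sides and the iteration is carried out in that measure. Here the trace inequality concerns negative
powers of $U$. It follows from the equation by one integration by parts, and requires no information
on the geometry of $P_u$.

For $\gamma<0$ the signs in this argument are reversed, and we follow instead the blow-up scheme of
Simon \cite{Si} and of \cite{ESV}. The main step is Proposition \ref{prop:cone}, on the behaviour of
positive Jacobi fields at the vertex of a cone. It uses only spherical averages, so no Poincar\'e or
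Harnack inequality near the singular set is needed.

\subsection{Applications}
The class of minimizers is invariant under the dilations $w_\lambda(x):=\lambda^\beta w(x/\lambda)$. A
\emph{minimizing cone} is a minimizer $u_0\not\equiv0$ in $\R^N$ which is fixed by all of them. We write
$u\prec v$ if $u\le v$ everywhere and $u<v$ on $\overline{P_u}$.

\begin{theorem}[Hardt--Simon foliation]\label{thm:foliation}
Let $\gamma\in(-2,2)\setminus\{0\}$ and let $u_0$ be any minimizing cone. There are minimizers $w^-$
and $w^+$ in $\R^N$ such that:
\begin{enumerate}[label=\rm(\roman*)]
\item $w^+(0)>0$, $w^-$ vanishes near $0$, and $w^\pm_\lambda\to u_0$ locally uniformly as
$\lambda\to0$;
\item $w^-_{\lambda'}\prec w^-_\lambda\prec u_0\prec w^+_\lambda\prec w^+_{\lambda'}$ whenever
$0<\lambda<\lambda'$;
\item the free boundaries $\Gamma_{w^\pm}$ are smooth (possibly empty), and
$\pm(W^\pm-x\cdot\nabla W^\pm)>0$ on $\overline{P_{w^\pm}}$. In particular $\Gamma_{w^\pm}$ are smooth
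radial graphs.
\end{enumerate}
\end{theorem}

For cones, the sufficient condition for minimality of \cite[\S2.2]{SY} is therefore also necessary.
The smoothness of the leaves is a case of the next result. With $a=0$, it extends to $\gamma\ne0$ the
regularity of monotone minimizers proved for $\gamma=0$ by De Silva and Jerison \cite{DJ}.

\begin{theorem}[Monotone minimizers are regular]\label{thm:monotone}
Let $\gamma\in(-2,2)\setminus\{0\}$ and let $u$ be a minimizer in $\Omega$. Assume that, for some
$a\in\R$ and $b\in\R^N$,
\[
\Phi:=aU+(b-ax)\cdot\nabla U>0\qquad\text{in }P_u .
\]
Then every point of $\Gamma_u$ is regular, and $\Phi>0$ on $\Gamma_u$.
\end{theorem}

\subsection{The role of the free boundary condition}
The assumption $v\in C^1$ in Theorem \ref{thm:pos} and the minimality in Theorem \ref{thm:neg} both
encode a free boundary condition. Neither can simply be dropped.

\begin{proposition}\label{prop:sharp}
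For every $\gamma\in(-2,2)\setminus\{0\}$ there are continuous $u,v\ge0$ solving \eqref{eq:main}, with
$P_u=P_v=\{x_N>0\}$ and $u<v$ in $P_u$. If $\gamma>0$, both are locally Lipschitz in $\R^N$. If
$\gamma<0$, both $|\nabla U|$ and $|\nabla V|$ tend to $1$ at the free boundary.
\end{proposition}

\subsection{Organization}
Section \ref{sec:prelim} recalls the regularity theory of minimizers. Theorem \ref{thm:grad} is proved
in Section \ref{sec:grad}, and the iteration is carried out in Section \ref{sec:moser}. Section
\ref{sec:jacobi} treats Jacobi fields for $\gamma<0$. Theorems \ref{thm:pos} and \ref{thm:neg} are
proved in Section \ref{sec:proofs}, the applications in Section \ref{sec:appl}, and Proposition
\ref{prop:sharp} in Section \ref{sec:sharp}.

\section{Notation and preliminaries}\label{sec:prelim}

We write $x=(x',x_N)$, $B_r=B_r(0)$ and $B_r^+=B_r\cap\{x_N>0\}$. The letters $c$ and $C$ stand for
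positive constants whose value is not tracked. A \emph{blow-up} of $u$ at $x_0\in\Gamma_u$ is a locally
uniform limit of $r_j^{-\beta}u(x_0+r_j\,\cdot)$ with $r_j\to0$. The point $x_0$ is \emph{regular} if
some blow-up $u_0$ has $U_0=(x\cdot e)_+$ with $|e|=1$. The remaining points of $\Gamma_u$ form the
singular set $S_u$.

The next two theorems contain the facts about minimizers that we use. The proof of Theorem
\ref{thm:pos} does not depend on them.

\begin{theorem}[\cite{Ph,AP,We,DS1,RR} for $\gamma>0$; \cite{DS2,CT} for $\gamma<0$]\label{thm:known}
Let $u$ be a minimizer in $\Omega$.
\begin{enumerate}[label=\rm(\roman*)]
\item $u$ is continuous, and $u\in C^1(\Omega)$ if $\gamma>0$. If $B_1\subseteq\Omega$, the Lipschitz
constant of $U$ in $B_{1/2}$ is bounded in terms of $N$, $\gamma$ and $\|u\|_{H^1(B_1)}$.
\item There is $c_0=c_0(N,\gamma)>0$ such that $\max_{\overline{B_r(x)}}U\ge4c_0r$ whenever
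$x\in\overline{P_u}$ and $B_{2r}(x)\subseteq\Omega$.
\item Locally uniform limits of minimizers are minimizers, and every blow-up is a minimizing cone. If
a minimizer in $\R^N$ is invariant in one direction, its cross-section is a minimizer in $\R^{N-1}$.
\item Near a regular point, $\Gamma_u$ is a smooth hypersurface with $P_u$ on one side, $U$ is smooth
up to $\Gamma_u$, and $|\nabla U|=1$ on $\Gamma_u$. In particular $S_u$ is closed in $\Omega$.
\end{enumerate}
\end{theorem}

For $\gamma<0$, the bound in (i) is stated in \cite{DS2} as a $C^{0,\beta}$ bound for $u$. That bound
makes $u$ comparable to $u(x)$ in a ball of radius $cU(x)$ about $x\in P_u$. Interior estimates in this
ball then give $|\nabla U(x)|\le C$.

\begin{theorem}[De Silva--Savin \cite{DS2}]\label{thm:DS}
Let $-2<\gamma<0$ and let $u$ be a minimizer in $\Omega$.
\begin{enumerate}[label=\rm(\roman*)]
\item $S_u$ has Hausdorff dimension at most $N-3$, and it is empty if $N=2$.
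\item If $B_1\subseteq\Omega$, then $J(u;B_{1/2})$ is bounded in terms of $N$, $\gamma$ and
$\sup_{B_1}u$.
\item There are $\eps_0,\alpha,C>0$, depending on $N$ and $\gamma$, with the following property. If
$\eps\le\eps_0$ and $u$ is \emph{$\eps$-flat} in $B_1$, that is $(x_N-\eps)_+\le U\le(x_N+\eps)_+$, then
$\Gamma_u\cap B_{1/2}$ is a $C^{1,\alpha}$ graph and
$\|U-x_N\|_{C^{1,\alpha}(\overline{P_u}\cap B_{1/2})}\le C\eps$.
\end{enumerate}
\end{theorem}

See \cite[Theorem 2.3, \S3 and Theorem 6.3]{DS2}. The estimate in (iii) is the outcome of iterating
the improvement of flatness \cite[Proposition 7.2]{DS2}; see also \cite[\S2]{CT}.

We also need some standard cut-and-paste arguments (compare \cite{FY}). They rely on the identity
\begin{equation}\label{eq:minmax}
J(\max\{u,w\})+J(\min\{u,w\})=J(u)+J(w).
\end{equation}

\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}[label=\rm(\alph*)]
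\item Let $u$ be a subsolution and let $v\ge u$ be continuous and solve \eqref{eq:main} in $P_v$. In a
component $\omega$ of $P_u$, either $u<v$ or $u\equiv v$. In the second case $\omega$ is also a
component of $P_v$.
\item If $u$ is a minimizer in $\Omega$ and $\omega$ is a union of components of $P_u$, then
$u\one_\omega$ is a minimizer. No component of $P_u$ is compactly contained in $\Omega$.
\item Let $u$ be a minimizer in $\Omega$, let $B\Subset\Omega$ be a ball, and let $w\in H^1(B)$ minimize
$J(\,\cdot\,;B)$ among nonnegative functions with its trace. If $w\le u$ on $\partial B$, then $w\le u$
in $B$. The same holds with both inequalities reversed.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Locally in $P_u$ we have $\Delta(v-u)\le C(v-u)$, so the classical strong maximum principle
applies. If $u\equiv v$ in $\omega$, then $v=0$ on $\Omega\cap\partial\omega$.

(b) Put $u_1=u\one_\omega$ and $u_2=u-u_1$. If $w$ is a competitor for $u_1$, then $\max\{w,u_2\}$ is a
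competitor for $u$. Hence
\[
J(w)+J(u_2)\ge J(\max\{w,u_2\})\ge J(u)=J(u_1)+J(u_2).
\]
If $\omega\Subset\Omega$, then $0$ is a competitor for $u_1$, which forces $\omega=\emptyset$.

(c) Let $\tilde u=\max\{u,w\}$ in $B$ and $\tilde u=u$ elsewhere. By \eqref{eq:minmax} and the
minimality of $u$ and $w$, we have $J(\tilde u;B)=J(u;B)$. So $\tilde u\ge u$ is a minimizer in
$\Omega$. By (b), each component of $P_u$ meets $\Omega\setminus\overline B$. By (a) it is then a
component of $P_{\tilde u}$ on which $\tilde u=u$. Each component of $P_{\tilde u}$ also meets
$\Omega\setminus\overline B$, so it is one of these. Thus $\tilde u=u$. For the reversed inequalities
use $\min\{u,w\}$.
\end{proof}

Finally we record two computations. If $u$ is a subsolution, then $u\in H^1_{\rm loc}(P_u)$, and the
chain rule gives, for every $m\in\R$,
\begin{equation}\label{eq:div}
\dv(U^m\nabla U)\ \ge\ U^{m-1}\Big(\frac s2+\Big(m-\frac s2\Big)|\nabla U|^2\Big)
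\qquad\text{weakly in }P_u .
\end{equation}
Let $v\ge u$ solve \eqref{eq:main}, and put $\Phi:=V-U$ and $Q:=(|\nabla V|^2-1)/V$. By \eqref{eq:U},
\[
\dv(U^s\nabla V)=sU^{s-1}\nabla U\cdot\nabla V-\frac s2U^sQ .
\]
Subtracting \eqref{eq:div} with $m=s$, we obtain
\begin{equation}\label{eq:diff}
\dv(U^s\nabla\Phi)\ \le\ \frac s2\,U^{s-1}\big(Q\,\Phi-|\nabla\Phi|^2\big)\qquad\text{weakly in }P_u ,
\end{equation}
with equality if $u$ is a solution. The linearization of \eqref{eq:U} is accordingly
\begin{equation}\label{eq:lin}
\dv(U^s\nabla\phi)=\frac s2\,U^{s-2}\big(|\nabla U|^2-1\big)\phi .
\end{equation}
It is solved in $P_u$ by $\partial_iU$ and by $U-x\cdot\nabla U$.

\section{A one-sided gradient estimate: proof of Theorem \ref{thm:grad}}\label{sec:grad}

In this section and the next one $0<\gamma<2$, so that $s>0$ and $\beta>1$.

\begin{proof}[Proof of Theorem \ref{thm:grad}]
\emph{Step 1: $|\nabla V|\le C$ in $P_v\cap B_{3/2}$.} Let $f(t)=\frac\gamma2t^{\gamma-1}$. For
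$0<\delta<1$ let $F(t)=t^\gamma+\delta$ if $\gamma\le1$, and $F(t)=(t+\delta)^\gamma$ if $\gamma>1$. Put
\[
\tilde v:=\int_0^vF(t)^{-1/2}dt,\qquad z:=|\nabla\tilde v|^2=\frac{|\nabla v|^2}{F(v)},\qquad
g:=\frac{f(v)}{\sqrt{F(v)}},\qquad h:=\frac{F'(v)}{2\sqrt{F(v)}} .
\]
Since $v$ is nonnegative and $C^1$, the function $z$ is continuous in $B_2$ and vanishes outside $P_v$.
In $P_v$ we have $h\ge c(\gamma,L)>0$ and
\[
\Delta\tilde v=g-hz,\qquad \nabla g=(f'-gh)\nabla\tilde v,\qquad
\nabla h=\big(\tfrac12F''-h^2\big)\nabla\tilde v .
\]
Bochner's formula gives
\[
\tfrac12\Delta z+h\,\nabla\tilde v\cdot\nabla z\ \ge\ \big(h^2-\tfrac12F''\big)z^2+(f'-gh)z .
\]
If $\gamma\le1$, then $g=h$ and $\frac12F''=f'\le0$. If $\gamma>1$, then $g\le h$, $f'\ge0$ and
$\frac12F''=\frac{2(\gamma-1)}{\gamma}h^2$. Set $\theta:=\min\{1,\frac{2-\gamma}\gamma\}$. In both cases
the right-hand side is at least $\frac\theta2h^2z^2$ wherever $z\ge2/\theta$.

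Take $\eta\in C_c^\infty(B_2)$ with $0\le\eta\le1$ and $\eta=1$ on $B_{3/2}$. Suppose that the maximum
of $\eta^2z$ exceeds $2/\theta$. At a maximum point, which lies in $P_v$, we have
$\nabla z=-2z\nabla\eta/\eta$ and $\Delta z\le Cz\eta^{-2}$. Therefore
\[
h^2z^2\le Cz\eta^{-2}+Chz^{3/2}\eta^{-1},
\]
which gives $h^2\eta^2z\le C$. Hence $z\le C$ in $B_{3/2}$, uniformly in $\delta$. It remains to let
$\delta\to0$.

\emph{Step 2: an inequality for $Q$.} Let $Q=(|\nabla V|^2-1)/V$, so that $\Delta V=-\frac s2Q$.
Bochner's formula now reads $\Delta(VQ)=2|\nabla^2V|^2-s\nabla V\cdot\nabla Q$. Expanding the left-hand
side, we get
\begin{equation}\label{eq:Q}
\mathcal LQ\ge\frac s2\,Q^2\quad\text{in }P_v,\qquad\text{where}\quad
\mathcal L:=V\Delta+(2+s)\nabla V\cdot\nabla .
\end{equation}

\emph{Step 3: barriers.} For $m>0$ one computes
\[
\mathcal LV^{-m}=mV^{-m-1}\Big[\frac s2\big(|\nabla V|^2-1\big)+(m-1-s)|\nabla V|^2\Big].
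\]
Since $\beta=1+\frac s2$, this gives $\mathcal LV^{-\beta}=-\frac{\beta s}2V^{-\beta-1}<0$. Let
$\Psi:=A(\frac94-|x|^2)^{-2}$. By Step 1, if $A=A(N,\gamma,L)$ is large, then
\[
\mathcal L\Psi\le CA\big(\tfrac94-|x|^2\big)^{-4}\le\frac s2\,\Psi^2\qquad\text{in }P_v\cap B_{3/2}.
\]
Fix $\eps>0$. We have $Q\le C/V$ and $\beta>1$, so $Q-\Psi-\eps V^{-\beta}$ tends to $-\infty$ at the
boundary of $P_v\cap B_{3/2}$. If it had a positive maximum, at that point we would have $Q>\Psi$ and
$\frac s2Q^2\le\mathcal LQ\le\frac s2\Psi^2$, which is impossible. Letting $\eps\to0$ we find
$Q\le\Psi\le C$ in $P_v\cap B_1$.
\end{proof}

\section{Weighted inequalities up to the free boundary, and Moser's iteration}\label{sec:moser}

Here $u$ is a subsolution in $B_1$ with $U\le L$, and all integrals are taken over $P_u$. Let
$\mathcal X$ be the class of bounded $f\in H^1_{\rm loc}(P_u)$ which vanish outside a compact subset of
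$B_1$ and satisfy $\nabla f\in L^2(\mu)$. These functions need not vanish on $\Gamma_u$. We use the
truncation
\[
\vartheta_\delta:=\min\{1,(U/\delta-1)_+\}.
\]

\subsection{The trace and Sobolev inequalities}

\begin{proposition}\label{prop:sobolev}
Let $\kappa:=\min\{1,s/4\}$ and $\chi:=\frac{N+s}{N+s-1}$. There is $C=C(N,\gamma,L)$ such that, for all
$f\in\mathcal X$,
\begin{align}
\int U^{s-1-\kappa}\big(1+|\nabla U|^2\big)f^2\,dx&\le C\int|\nabla f|^2d\mu,\label{eq:trace}\\
\Big(\int|f|^{2\chi}d\mu\Big)^{1/\chi}&\le C\int|\nabla f|^2d\mu .\label{eq:sobolev}
\end{align}
\end{proposition}

\begin{proof}
Let $m=s-\kappa$, so that $m>s/2$. Test \eqref{eq:div} with $f^2\vartheta_\delta$, which has compact
support in $P_u$. The term containing $\nabla\vartheta_\delta$ can be discarded, because
$\nabla U\cdot\nabla\vartheta_\delta\ge0$. With
$I:=\int U^{m-1}(1+|\nabla U|^2)f^2\vartheta_\delta\,dx<\infty$, we obtain
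\[
\frac s4\,I\le2\int U^m|\nabla U||f||\nabla f|\,\vartheta_\delta\,dx
\le2I^{1/2}\Big(\int U^{m+1}|\nabla f|^2dx\Big)^{1/2}.
\]
Since $U^{m+1}\le L^{1-\kappa}U^s$, letting $\delta\to0$ gives \eqref{eq:trace}.

Next apply the Sobolev inequality in $W^{1,1}(\R^N)$ to $(U^s-\delta)_+f^2$ and let $\delta\to0$. By
\eqref{eq:trace} and $U\le L$,
\[
\|U^sf^2\|_{L^{N/(N-1)}}\le C\int\Big(U^{s-1}|\nabla U|f^2+U^sf^2+U^s|\nabla f|^2\Big)dx
\le C\int|\nabla f|^2d\mu .
\]
The same bound holds for $\|U^{s-1}f^2\|_{L^1}$. With $\theta=\frac{N-1}{N-1+s}$ we have
\[
U^s|f|^{2\chi}=\big(U^sf^2\big)^{\frac{N\theta}{N-1}}\big(U^{s-1}f^2\big)^{1-\theta},
\]
and \eqref{eq:sobolev} follows from H\"older's inequality.
\end{proof}

\subsection{Lower bounds for supersolutions}

\begin{definition}\label{def:SK}
Let $K\ge0$. A continuous function $0\le\Phi\in H^1_{\rm loc}(P_u)$ belongs to the class $\mathcal S_K$
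if $\dv(U^s\nabla\Phi)\le KU^{s-1}\Phi$ weakly in $P_u$, and $\nabla\Phi\cdot\nabla U$ is bounded from
above in $P_u$.
\end{definition}

The second requirement takes the place of a Neumann condition on $\Gamma_u$. The value of the bound
does not enter the estimates.

\begin{proposition}\label{prop:moser}
There is $C_*=C_*(N,\gamma,L,K)$ such that, for all $\Phi\in\mathcal S_K$ and all $\tau>0$,
\[
\sup_{P_u\cap B_{1/2}}\frac\tau{\Phi+\tau}\le C_*\Big\|\frac\tau{\Phi+\tau}\Big\|_{L^2(\mu)} .
\]
\end{proposition}

\begin{proof}
The function $g:=\tau/(\Phi+\tau)$ takes values in $(0,1]$. It satisfies
$\dv(U^s\nabla g)\ge-KU^{s-1}g$ and $\nabla g\cdot\nabla U\ge-M$ for some finite $M\ge0$.

\emph{Step 1: the Caccioppoli inequality.} Let $r\ge1$ and $0\le\eta\in C_c^1(B_1)$. Testing with
$\eta^2g^{2r-1}\vartheta_\delta$ and using Young's inequality, we get
\[
\frac{2r-1}2\int\eta^2g^{2r-2}|\nabla g|^2\vartheta_\delta\,d\mu
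\le2\int g^{2r}|\nabla\eta|^2d\mu+K\int U^{s-1}\eta^2g^{2r}dx
+2M\int_{\{U<2\delta\}}U^{s-1}\eta^2dx .
\]
By \eqref{eq:trace} with $f=\eta$, the function $U^{s-1}\eta^2$ is integrable over $P_u$. So the last
term tends to $0$ with $\delta$. It follows that $f:=\eta g^r$ belongs to $\mathcal X$, and that
\[
\int|\nabla f|^2d\mu\le Cr\Big(\int g^{2r}|\nabla\eta|^2d\mu+\int U^{s-1}f^2dx\Big).
\]

\emph{Step 2: absorbing the potential.} For every $\eps>0$ we have
$U^{-1}\le\eps^\kappa U^{-1-\kappa}+\eps^{-1}$. Choose $\eps^\kappa=c/r$ with $c$ small. Then
\eqref{eq:trace} lets us absorb the singular part on the left, and \eqref{eq:sobolev} yields
\begin{equation}\label{eq:iter}
\Big(\int(\eta g^r)^{2\chi}d\mu\Big)^{1/\chi}\le Cr^{1+1/\kappa}\int g^{2r}\big(\eta^2+|\nabla\eta|^2\big)d\mu .
\end{equation}

\emph{Step 3: iteration.} Let $\rho_k=\frac12+2^{-k-1}$ and
$A_k=\|g\|_{L^{2\chi^k}(B_{\rho_k},\mu)}$. Apply \eqref{eq:iter} with $r=\chi^k$ and a cut-off between
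$B_{\rho_{k+1}}$ and $B_{\rho_k}$. This gives $A_{k+1}\le C^{(k+1)\chi^{-k}}A_k$. Since
$\sum(k+1)\chi^{-k}<\infty$, we have $A_k\le C_*A_0$ for all $k$, and we let $k\to\infty$.
\end{proof}

\begin{corollary}\label{cor:lower}
Let $\Phi_j\in\mathcal S_K$, with $K$ independent of $j$, converge pointwise in $P_u$ to a positive
function $\Phi$. Then $\inf_{P_u\cap B_{1/2}}\Phi>0$.
\end{corollary}

\begin{proof}
The measure $\mu$ is finite. By dominated convergence there is $\tau>0$ with
$C_*\|\tau/(\Phi+\tau)\|_{L^2(\mu)}<\frac12$, and the same holds for $\Phi_j$ when $j$ is large.
Proposition \ref{prop:moser} then gives $\Phi_j\ge\tau$ in $P_u\cap B_{1/2}$.
\end{proof}

\section{Jacobi fields for negative exponents}\label{sec:jacobi}

In this section $-2<\gamma<0$, so that $-1<s<0$.

\subsection{Linearization at regular points}\label{sub:hodo}
We use the hodograph transform as in \cite[\S2]{CT}. Let $u$ be a minimizer which is $\eps$-flat in
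$B_1$, with $\eps$ small. By Theorem \ref{thm:DS}(iii), the map $x\mapsto y=(x',U(x))$ on
$\overline{P_u}\cap B_{1/2}$ has an inverse $y\mapsto(y',h(y))$ on $\overline{B^+_{1/4}}$, and
$\|h-y_N\|_{C^{1,\alpha}}\le C\eps$. In these coordinates the energy is
\[
\beta^{-s}\int y_N^s\,G(\nabla h)\,dy,\qquad G(p):=\frac{1+|p|^2}{p_N},
\]
and $G$ is uniformly convex near $e_N$, because
\begin{equation}\label{eq:D2G}
\nabla^2G(p)\,q\cdot q=\frac2{p_N}\Big(\Big|q'-\frac{q_N}{p_N}p'\Big|^2+\frac{q_N^2}{p_N^2}\Big).
\end{equation}
If $\xi\in C_c^1(B_{1/4})$ and $|t|$ is small, then $h+t\xi$ is the transform of a competitor for $u$.
Hence
\begin{equation}\label{eq:hodo}
\int_{B^+_{1/4}}y_N^s\,\nabla G(\nabla h)\cdot\nabla\xi\,dy=0\qquad\text{for all }\xi\in C_c^1(B_{1/4}).
\end{equation}

Let $u\le v$ be two such minimizers, with transforms $h^u\ge h^v$. Then $\psi=h^u-h^v\ge0$ satisfies
\begin{equation}\label{eq:hododiff}
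\int_{B^+_{1/4}}y_N^s\,A\nabla\psi\cdot\nabla\xi\,dy=0,\qquad
A:=\int_0^1\nabla^2G\big(\nabla h^v+t\nabla\psi\big)\,dt .
\end{equation}
After even reflection this is a linear equation in $B_{1/4}$ whose ellipticity is comparable to the
$A_2$ weight $|y_N|^s$. The Harnack, H\"older and energy estimates of Fabes, Kenig and Serapioni
\cite{FKS} therefore hold for $\psi$ up to $\{y_N=0\}$, with constants depending only on $N$ and
$\gamma$.

To express the linearized boundary condition without coordinates we use the quotients
$\partial_iU/\phi$, familiar from \cite{BCN,AmC}.

\begin{definition}\label{def:jacobi}
Let $u$ be a minimizer in $\Omega$, let $\omega$ be a component of $P_u$, and let
$\mathcal R:=(\Omega\cap\overline\omega)\setminus S_u$. A \emph{positive Jacobi field} of $u$ on
$\omega$ is a continuous function $\phi>0$ on $\mathcal R$ with the following properties. It solves
\eqref{eq:lin} in $\omega$. The field $\sigma:=\nabla U/\phi$ has $\nabla\sigma\in L^2(\mu)$ on compact
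subsets of $\mathcal R$. Finally,
\begin{equation}\label{eq:jacobi}
\int_\omega\phi^2\,\nabla\sigma_i\cdot\nabla\xi\,d\mu=0,\qquad i=1,\dots,N,
\end{equation}
for every bounded $\xi$ with $\nabla\xi\in L^2(\omega,\mu)$ that vanishes outside a compact subset of
$\mathcal R$.
\end{definition}

\begin{lemma}\label{lem:linearize}
Let $u_j\le v_j$ be minimizers in domains exhausting $\Omega$, converging locally uniformly to $u$ and
$v$. Let $\omega$ be a component of $P_u$ in which $u\equiv v$. Let $m_j>0$ and suppose that
$\phi_j:=(V_j-U_j)/m_j$ is bounded at one point of $\omega$. Then a subsequence of $\phi_j$ converges
locally uniformly in $\omega$, either to $0$ or to a positive Jacobi field of $v$ on $\omega$.
\end{lemma}

\begin{proof}
\emph{Step 1: the interior.} By \eqref{eq:diff}, $\phi_j\ge0$ solves a linear equation whose
coefficients converge smoothly, on compact subsets of $\omega$, to those of \eqref{eq:lin}. By Harnack's
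inequality a subsequence converges to a solution $\phi$ of \eqref{eq:lin}, and either $\phi\equiv0$ or
$\phi>0$. Assume $\phi>0$. Since $\partial_iU$ also solves \eqref{eq:lin}, we have
$\dv(U^s\phi^2\nabla\sigma_i)=0$ in $\omega$. By a partition of unity, it remains to work near a point
$x_0\in(\Omega\cap\partial\omega)\setminus S_v$.

\emph{Step 2: convergence up to the boundary.} Near $x_0$ the set $P_v$ is connected, so it coincides
with $\omega$, and $u\equiv v$ in a neighbourhood of $x_0$. After a rigid motion and a dilation,
$x_0=0$ and $u=v$ is $\eps$-flat in $B_2$, with $\eps$ as small as we wish. By uniform convergence and
Theorem \ref{thm:known}(ii), $u_j$ and $v_j$ are $2\eps$-flat in $B_1$ for large $j$. Their transforms
converge in $C^1$ to the transform $h$ of $u$.

Put $\psi_j:=(h^{u_j}-h^{v_j})/m_j$. At the point $x=(y',h^{u_j}(y))$ we have
\[
V_j(x)-U_j(x)=V_j\big(y',h^{u_j}(y)\big)-V_j\big(y',h^{v_j}(y)\big).
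\]
So in $B^+_{1/4}$ the functions $\psi_j$ converge to $\psi:=\phi/\partial_NU$, read in the variables
$y$. By \eqref{eq:hododiff} and \cite{FKS}, $\psi$ is continuous and positive up to $\{y_N=0\}$. It has
locally finite weighted energy and solves \eqref{eq:hododiff} with $A=\nabla^2G(\nabla h)$. By
\eqref{eq:D2G} and $dy=\partial_NU\,dx$, this equation reads
\begin{equation}\label{eq:psi}
\int_\omega(\partial_NU)^2\,\nabla\psi\cdot\nabla\xi\,d\mu=0
\end{equation}
in the variables $x$. By density it holds for all $\xi$ as in Definition \ref{def:jacobi} that are
supported near $0$.

\emph{Step 3: the identity \eqref{eq:jacobi}.} The function $h$ is smooth up to the boundary near $0$.
Differentiating \eqref{eq:hodo} in $y_i$, $i<N$, we see that
$\psi^i:=\partial_iU/\partial_NU=-\partial_ih$ satisfies \eqref{eq:psi}. So does $\psi^N:=1$. Test the
equation for $\psi^i$ with $\psi\xi$, test the one for $\psi$ with $\psi^i\xi$, and subtract. Since
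$(\partial_NU)^2(\psi\nabla\psi^i-\psi^i\nabla\psi)=\phi^2\nabla\sigma_i$, we obtain \eqref{eq:jacobi}.
\end{proof}

\subsection{Behaviour at the vertex of a cone}

\begin{proposition}\label{prop:cone}
Let $N\ge3$, let $u$ be a minimizing cone, and let $\phi$ be a positive Jacobi field of $u$ on a
component $\omega$ of $P_u$. Then, for every $x_*\in\omega$,
\[
\liminf_{r\to0}\phi(rx_*)>0 .
\]
If this lower limit is finite, then $\omega=\{x\cdot e>0\}$ and $U=x\cdot e$ in $\omega$, for some unit
vector $e$.
\end{proposition}

\begin{proof}
All integrals are taken over $\omega$. Put $n:=N+s>2$ and $d\nu:=|\nabla U|^2d\mu$.

\emph{Step 1: a bounded supersolution.} Define
\[
Z:=\big(1+|\sigma|^2\big)^{-1/2}\in(0,1],\qquad T(\sigma):=|\sigma|^2\big(1+|\sigma|^2\big)^{-3/2}\sigma .
\]
Then $|\nabla U|^2\nabla Z=-\phi^2\sum_iT_i(\sigma)\nabla\sigma_i$. The Jacobian matrix $T'(\sigma)$ is
symmetric, with eigenvalues $3|\sigma|^2(1+|\sigma|^2)^{-5/2}$ and $|\sigma|^2(1+|\sigma|^2)^{-3/2}$.
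It is thus positive definite for $\sigma\ne0$. Testing \eqref{eq:jacobi} with $T_i(\sigma)\xi$ and
summing over $i$, we get
\begin{equation}\label{eq:Z}
\int\nabla Z\cdot\nabla\xi\,d\nu=\int E[\phi]\,\xi\,d\mu,\qquad
E[\phi]:=\phi^2\sum_kT'(\sigma)\partial_k\sigma\cdot\partial_k\sigma\ge0,
\end{equation}
for all $\xi$ as in Definition \ref{def:jacobi}.

\emph{Step 2: removing the singular set.} The function $U$ is globally Lipschitz. So Theorem
\ref{thm:DS}(ii) and scaling give the Morrey bound
\[
\nu(B_r(x))\le Cr^{n}\qquad\text{for all }x\in\Gamma_u,\ r>0 .
\]
Moreover $\mathcal H^{n-2}(S_u)=0$, because $n-2>N-3$. Let $\xi\ge0$ be Lipschitz with compact support
in $\R^N$. Cover $S_u\cap\operatorname{supp}\xi$ by finitely many balls $B_{r_i}(x_i)$ with
$x_i\in S_u$ and $\sum r_i^{n-2}<1/k$, and put
\[
\eta_k:=\min_i\min\big\{1,(|x-x_i|/r_i-1)_+\big\}.
\]
Then $\int|\nabla\eta_k|^2d\nu\le C/k$ and $\eta_k\to1$ pointwise in $\omega$. Using
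$(1-Z)\xi^2\eta_k^2$ in \eqref{eq:Z} we find
\[
\int\xi^2\eta_k^2|\nabla Z|^2d\nu\le4\int|\nabla(\xi\eta_k)|^2d\nu .
\]
Hence $\nabla Z\in L^2(\nu)$ on bounded sets. We may now use $\xi\eta_k$ in \eqref{eq:Z} and apply
Fatou's lemma, which gives
\begin{equation}\label{eq:Z2}
\int\nabla Z\cdot\nabla\xi\,d\nu\ge\int E[\phi]\,\xi\,d\mu .
\end{equation}

\emph{Step 3: spherical averages.} Define $z$ on $(0,\infty)$ by
\[
z(r^{2-n}):=\int_{\omega\cap\partial B_1}Z(r\theta)\,U^s(\theta)|\nabla U(\theta)|^2\,d\theta .
\]
This function is positive, bounded and locally $H^1$. Take $\xi=\zeta(|x|^{2-n})$ in \eqref{eq:Z2},
with $0\le\zeta\in C_c^1(0,\infty)$. Since $U$ is $1$-homogeneous, we obtain
\[
(n-2)\int_0^\infty z'\zeta'\,dt\ge\int E[\phi]\,\zeta(|x|^{2-n})\,d\mu .
\]
So $z$ is concave, and $-(n-2)z''$ dominates the image of $E[\phi]\mu$ under $x\mapsto|x|^{2-n}$. A
positive concave function on $(0,\infty)$ is nondecreasing. Integration by parts then gives
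$\int_{(1,\infty)}t\,d(-z'')\le z'(1^+)+\sup z$. We conclude that
\begin{equation}\label{eq:avg}
z(t)\ge z(1)>0\quad\text{for }t\ge1,\qquad\text{and}\qquad
\int_{B_1}|x|^{2-n}E[\phi]\,d\mu<\infty .
\end{equation}

\emph{Step 4: conclusion.} Suppose that $\phi(r_kx_*)$ is bounded along a sequence $r_k\to0$. The
functions $\phi_k:=\phi(r_k\,\cdot)$ solve \eqref{eq:lin}, so a subsequence converges in
$C^2_{\rm loc}(\omega)$ to some $\phi_0\ge0$. If $\phi_0\equiv0$, then $Z(r_k\theta)\to0$ wherever
$\nabla U(\theta)\ne0$. This forces $z(r_k^{2-n})\to0$, contrary to \eqref{eq:avg}. Hence $\phi_0>0$ in
$\omega$, which proves the first assertion.

By scaling and \eqref{eq:avg}, for every $R>0$,
\[
\int_{B_R}|x|^{2-n}E[\phi_k]\,d\mu=\int_{B_{Rr_k}}|x|^{2-n}E[\phi]\,d\mu\longrightarrow0 .
\]
Thus $E[\phi_0]=0$, and $\nabla U/\phi_0$ is locally constant where it does not vanish. As $\omega$ is
connected, it is a nonzero constant vector. So $\nabla U=|\nabla U|e$ for a fixed unit vector $e$.
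Euler's identity gives $U=|\nabla U|\,x\cdot e$. It follows that $x\cdot e>0$ in $\omega$ and that
$U/(x\cdot e)$ has zero gradient there. By \eqref{eq:U} its value is $1$. Since $U=0$ on
$\partial\omega$, the set $\omega$ is the whole half-space.
\end{proof}

\subsection{Choice of scales}

\begin{lemma}\label{lem:scales}
Let $u$ be a minimizer near $0\in\Gamma_u$ and let $\ell\ge0$. Let $\Phi$ be continuous in $P_u$, with
$0<\Phi\le C|x|^\ell$. Then there are $r_j\to0$ and $m_j>0$, a blow-up $u_0$ of $u$ along $r_j$, a
component $\omega$ of $P_{u_0}$, and points $x_*\in\omega$ and $x_j\to\bar x\in\omega$, such that the
functions $\Phi_j:=\Phi(r_j\,\cdot)/m_j$ satisfy
\[
\Phi_j(x_j)=1,\qquad\limsup_{j\to\infty}\Phi_j(rx_*)\le2r^\ell\quad\text{for }0<r\le1 .
\]
\end{lemma}

\begin{proof}
For small $r$ let $m(r):=\max\{\Phi(x):\ |x|\le r,\ U(x)\ge c_0r\}$. The set is nonempty by Theorem
\ref{thm:known}(ii), and $r^{-\ell}m(r)$ is positive and bounded. Choose $r_j\le1/j$ at which
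$r^{-\ell}m(r)$ is at least half of its supremum over $(0,1/j]$, and put $m_j=m(r_j)$. Then
$m(rr_j)\le2r^\ell m_j$ for $0<r\le1$.

Let $r_jx_j$ be a point where $m(r_j)$ is attained. Along a subsequence the rescalings of $u$ converge
to a cone $u_0$, and $x_j\to\bar x$ with $U_0(\bar x)\ge c_0$. Let $\omega$ be the component containing
$\bar x$. Theorem \ref{thm:known}(ii), applied to the minimizer $u_0\one_\omega$, gives
$x_*\in\omega\cap\partial B_1$ with $U_0(x_*)\ge4c_0$. For fixed $r$ and large $j$ we then have
$U(rr_jx_*)\ge c_0rr_j$, and so $\Phi(rr_jx_*)\le m(rr_j)\le2r^\ell m_j$.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

In both theorems (i) follows from (ii). Indeed, if $u\not\equiv v$ in a component $\omega$, then $u<v$
in $\omega$ by Lemma \ref{lem:basic}(a). We can then apply (ii) to $u\one_\omega$, which is again a
subsolution, or a minimizer, respectively. So we assume that $u<v$ in $P_u$, and we show that $v>0$ on
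$\Gamma_u$.

\begin{proof}[Proof of Theorem \ref{thm:pos}]
Let $x_0\in\Gamma_u$. After a translation and a dilation, $x_0=0$ and $\overline{B_2}\subset\Omega$. By
Theorem \ref{thm:grad}, both $Q$ and $|\nabla V|$ are bounded above in $P_v\cap B_1$. Let $\Phi=V-U$.
Since $s>0$, \eqref{eq:diff} gives
\[
\dv(U^s\nabla\Phi)\le KU^{s-1}\Phi\qquad\text{in }P_u\cap B_1,
\]
where $K$ depends only on $N$, $\gamma$ and $\sup_{B_2}V$. Moreover
\[
\nabla\Phi\cdot\nabla U=\nabla V\cdot\nabla U-|\nabla U|^2\le\tfrac14|\nabla V|^2\le C .
\]
Thus $\Phi\in\mathcal S_K$. By Corollary \ref{cor:lower}, $V-U\ge c>0$ in $P_u\cap B_{1/2}$. By
continuity $V(0)\ge c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:neg}]
Say that two minimizers $u\le v$ \emph{touch at $x_0$} if $u<v$ in $P_u$, $x_0\in\Gamma_u$ and
$v(x_0)=0$. We show by induction on $N$ that this never happens.

\emph{Step 1: $N=2$.} The point $x_0$ is regular for both functions. The two normals agree, because
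$P_u\subseteq P_v$. After a rigid motion and a dilation, $x_0=0$ and we are in the setting of
\S\ref{sub:hodo}, with $h^u(0)=h^v(0)$. The Harnack inequality for \eqref{eq:hododiff} gives
$h^u\equiv h^v$ near $0$. This contradicts $u<v$ in $P_u$.

From now on $N\ge3$.

\emph{Step 2: touching passes to a blow-up.} Suppose that $u$ and $v$ touch at $0$. Then $\Phi:=V-U$
satisfies $0<\Phi\le C|x|$ in $P_u$ near $0$. Apply Lemma \ref{lem:scales} with $\ell=1$. Along a
subsequence, $v$ has a blow-up $v_0\ge u_0$ at the same scales.

Assume that $u_0\equiv v_0$ in $\omega$. By Lemma \ref{lem:linearize}, a subsequence of $\Phi_j$
converges locally uniformly in $\omega$ to some $\phi$. Since $\phi(\bar x)=1$, it is a positive Jacobi
field of the cone $v_0$. It also satisfies $\phi(rx_*)\le2r$, which contradicts Proposition
\ref{prop:cone}. Hence $u_0<v_0$ in $\omega$, and the minimizing cones $u_0\one_\omega$ and $v_0$ touch
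at $0$.

\emph{Step 3: two cones cannot touch only at the vertex.} Let $u$ and $v$ now be minimizing cones that
touch at $0$, and suppose that they touch at no point of $\partial B_1$. Then $u<v$ on the compact set
$\overline{P_u}\cap\partial B_1$. It follows that $u(\cdot+e)\le v$ on $\partial B_1$ for all small
$e\in\R^N$. By Lemma \ref{lem:basic}(c) this inequality holds in $B_1$. In particular $u(e)\le v(0)=0$
for all small $e$, which is absurd.

\emph{Step 4: dimension reduction.} Suppose that some pair touches in dimension $N$. By Steps 2 and 3
there are two minimizing cones that touch at a point $x_1\ne0$. Apply Step 2 at $x_1$. Blow-ups of a
cone at $x_1$ are invariant in the direction $x_1$, and so are the components of their positivity
sets. We obtain two touching cones which are invariant in that direction. By Theorem
\ref{thm:known}(iii) their cross-sections touch in $\R^{N-1}$, contrary to the induction hypothesis.
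\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Monotone minimizers}

\begin{proof}[Proof of Theorem \ref{thm:monotone}]
A translation only changes $b$, so it suffices to consider the point $0\in\Gamma_u$. Let $X_t$ be the
flow of the vector field $b-ax$, and put $U^t:=e^{at}U\circ X_t$. Since $X_t(x)=e^{-at}x+X_t(0)$, for
small $t$ the function $U^t$ corresponds to a minimizer in a fixed ball about $0$. Wherever $U^t>0$ we
have $\partial_tU^t=e^{at}\Phi\circ X_t>0$. Hence, in that ball, $0\le U^t-U\le Ct$ for small $t>0$, and
\begin{equation}\label{eq:flow}
(U^t-U)/t\longrightarrow\Phi\qquad\text{locally uniformly in }P_u\text{ as }t\downarrow0 .
\end{equation}

\emph{Case 1: $\gamma>0$.} After a dilation, the proof of Theorem \ref{thm:pos} shows that
$(U^t-U)/t\in\mathcal S_K$ with $K$ independent of $t$. By Corollary \ref{cor:lower}, $\Phi\ge c>0$ in
$P_u\cap B_{1/2}$. It remains to show that $0$ is regular.

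Let $u_0$ be a blow-up at $0$. Then $b\cdot\nabla U_0\ge c$ in $P_{u_0}$. Theorem \ref{thm:grad} and
homogeneity give $|\nabla U_0|\le1$. So $\partial_eU_0\ge c/2$ in $P_{u_0}$ for all $e\in B_{c/2}(b)$.
In particular $P_{u_0}$ is a union of translates of an open convex cone, and hence it is connected.

Fix such an $e$ and let $c_e:=\inf_{P_{u_0}}\partial_eU_0$. For $t>0$ the functions
\[
\Psi_t:=\frac{U_0(\cdot+te)-U_0}{t}-c_e
\]
are nonnegative in $P_{u_0}$. For $V=U_0(\cdot+te)$ we have $Q\le0$, so \eqref{eq:diff} shows that
$\Psi_t\in\mathcal S_0$ relative to $u_0$. Their limit $\Psi=\partial_eU_0-c_e$ is a nonnegative
supersolution, and is therefore either zero or positive in $P_{u_0}$. If it were positive, Corollary
\ref{cor:lower} and $0$-homogeneity would give $\inf_{P_{u_0}}\Psi>0$, against the definition of $c_e$.

Thus $\partial_eU_0$ is constant in $P_{u_0}$ for an open set of vectors $e$. So $U_0=(x\cdot e_0)_+$
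for some $e_0$, and $|e_0|=1$ by \eqref{eq:U}.

\emph{Case 2: $\gamma<0$.} Once $0$ is known to be regular, $\Phi(0)>0$ follows from \eqref{eq:flow} and
Lemma \ref{lem:linearize}. By Theorem \ref{thm:DS}(i) we may assume $N\ge3$.

The function $\Phi$ is bounded near $0$, so Lemma \ref{lem:scales} applies with $\ell=0$. Put
$U_j:=U(r_j\,\cdot)/r_j$ and $V_j:=U^{t_j}(r_j\,\cdot)/r_j$. By \eqref{eq:flow} we can choose
$0<t_j\le r_j^2$ so small that
\[
\Big|\frac{r_j(V_j-U_j)}{t_jm_j}-\Phi_j\Big|\le\frac1j\qquad\text{on }
\big\{|x|\le r_j^{-1/2},\ U_j\ge1/j\big\}.
\]
Both $U_j$ and $V_j$ converge to $U_0$. By Lemma \ref{lem:linearize}, a subsequence of $\Phi_j$
converges to a positive Jacobi field $\phi$ of $u_0$ on $\omega$, with $\phi(rx_*)\le2$ for $r\le1$. By
Proposition \ref{prop:cone}, after a rotation, $\omega=\{x_N>0\}$ and $U_0=x_N$ in $\omega$.

It remains to show that $w:=u_0-u_0\one_\omega$ vanishes. If not, $w$ is a minimizing cone which
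vanishes in $\{x_N\ge0\}$. Since $W$ is Lipschitz,
\[
\Lambda:=\sup_{x_N<0}W(x)/|x_N|\in(0,\infty).
\]
Take a maximizing sequence, and move each of its points to $-e_N$ by a horizontal translation and a
dilation. In the limit we obtain a minimizer $\hat w$ with $\hat W\le\Lambda|x_N|$, and with equality
at $-e_N$. At that point $|\nabla\hat W|=\Lambda$ and
\[
0\ge\Delta\hat W=\frac s2\,\frac{1-\Lambda^2}{\Lambda}.
\]
Since $s<0$, this gives $\Lambda\le1$. Thus $w$ lies below the reflection of the minimizer
$u_0\one_\omega$, and both vanish at the origin. By Theorem \ref{thm:neg} and Lemma \ref{lem:basic}(a)
they coincide. Then $U_0=|x_N|$ and $S_{u_0}$ is a hyperplane, contrary to Theorem \ref{thm:DS}(i).
\end{proof}

\subsection{The Hardt--Simon foliation}
As in \cite{HS,ESV}, the leaves are obtained by rescaling minimizers with perturbed boundary data.

\begin{proof}[Proof of Theorem \ref{thm:foliation}]
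For $0<\eps<1$ let $g^+_\eps(x)$ and $g^-_\eps(x)$ be the maximum and the minimum of $u_0$ over
$\overline{B_\eps(x)}$. Let $u^\pm_\eps$ minimize $J(\,\cdot\,;B_1)$ with trace $g^\pm_\eps$. These
minimizers exist by the direct method, since Step 1 provides a competitor of finite energy.

\emph{Step 1: convergence to the cone.} The functions $g^\pm_\eps-u_0$ tend to $0$ uniformly on
$\partial B_1$ and are bounded in $C^{0,\min\{\beta,1\}}(\partial B_1)$. Since $\beta>\frac12$, they
tend to $0$ in $H^{1/2}(\partial B_1)$. Let $d:=1-|x|$ and fix a small $\delta>0$. Extend these
functions to $\xi_\eps\in H^1(B_1)$, vanishing in $\{d\ge\delta\}$, with $\xi_\eps\to0$ in $H^1(B_1)$.
The competitor
\[
\max\big\{u_0+\xi_\eps,\ \big(\min\{d,2\delta-d\}\big)_+^{\beta}\big\}
\]
has trace $g^\pm_\eps$ and equals $u_0$ in $\{d\ge2\delta\}$. Its energy in $\{d<2\delta\}$ is at most
\[
C\int_{\{d<2\delta\}}\big(1+|\nabla u_0|^2\big)dx+C\|\xi_\eps\|_{H^1}^2+C\delta^{1+s}.
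\]
To bound the potential we used $t^\gamma\le1+t^2$ if $\gamma>0$, and the second entry of the maximum if
$\gamma<0$. Letting $\eps\to0$ and then $\delta\to0$, we get
$\limsup J(u_\eps^\pm;B_1)\le J(u_0;B_1)$.

By lower semicontinuity, every weak limit of $u^\pm_\eps$ minimizes $J(\,\cdot\,;B_1)$ with trace $u_0$.
By Lemma \ref{lem:basic}(c) it equals $u_0$. By Theorem \ref{thm:known}(i), the functions $U^\pm_\eps$
are uniformly Lipschitz in $B_{1/2}$ and converge there uniformly to $U_0$.

\emph{Step 2: monotonicity under dilations.} Comparing with $u_0(\cdot+e)$ for $|e|\le\eps$, by Lemma
\ref{lem:basic}(c), we find
\[
u^-_\eps\le g^-_\eps\le u_0\le g^+_\eps\le u^+_\eps\qquad\text{in }B_1 .
\]
In particular $u^+_\eps(0)>0$ and $u^-_\eps=0$ in $B_\eps$. For $\lambda>1$ the function
$(u_\eps^+)_\lambda$ is a minimizer in $B_\lambda$, and
$(u^+_\eps)_\lambda\ge g^+_{\lambda\eps}\ge g^+_\eps$ on $\partial B_1$. Hence
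$(u^+_\eps)_\lambda\ge u^+_\eps$ in $B_1$. In the same way $(u^-_\eps)_\lambda\le u^-_\eps$.

\emph{Step 3: normalization.} For $\lambda\ge2$ consider
\[
\max_{x\in\overline{B_1}}\big|\lambda U^\pm_\eps(x/\lambda)-U_0(x)\big| .
\]
This quantity is continuous in $\lambda$. By Step 1 it tends to $0$ with $\eps$, uniformly for bounded
$\lambda$. For fixed $\eps$ and large $\lambda$ it is at least $4c_0$, by Step 2 and Theorem
\ref{thm:known}(ii). So it equals $c_0$ at some $\lambda_\eps$, and $\lambda_\eps\to\infty$. Along a
subsequence, $(u^\pm_\eps)_{\lambda_\eps}$ converges to a minimizer $w^\pm$ in $\R^N$. The function
$W^\pm$ is globally Lipschitz, and
\begin{equation}\label{eq:leaf}
w^-\le u_0\le w^+,\qquad\lambda\mapsto\pm w^\pm_\lambda\ \text{is nondecreasing},\qquad
\max_{\overline{B_1}}|W^\pm-U_0|=c_0 .
\end{equation}
The limits $w_0^\pm:=\lim_{\lambda\to0}w^\pm_\lambda$ therefore exist locally uniformly. They are
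homogeneous minimizers lying between $u_0$ and $w^\pm$.

\emph{Step 4: proof of {\rm(i)} for $w^+$.} Let $w$ be either $w^+$ or $w_0^+$. We claim that $w(0)=0$
implies $w=u_0$. The origin lies in the closure of every component of $P_{u_0}$. So if $w(0)=0$,
Theorems \ref{thm:pos} and \ref{thm:neg} give $w=u_0$ in $P_{u_0}$. By Lemma \ref{lem:basic}(a),(b),
$w-u_0$ is then a minimizer.

Suppose that $w-u_0$ is positive at a point $x$. Then $w(tx)\ge t^\beta w(x)>0=u_0(tx)$ for $0<t<1$.
By Theorem \ref{thm:known}(ii) there is a point of $\overline{B_1}$ where $U_0=0$ and $W\ge4c_0$. This
contradicts \eqref{eq:leaf} and proves the claim. It follows that $w_0^+=u_0$. Since $w^+\ne u_0$, it
also follows that $w^+(0)>0$.

\emph{Step 5: proof of {\rm(i)} for $w^-$.} Assume first that $P_{u_0}$ is connected. By \eqref{eq:leaf}
and Theorem \ref{thm:known}(ii), $w^-\not\equiv0$. So $w_0^-$ is a minimizing cone below $u_0$, and the
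strong comparison principle together with Lemma \ref{lem:basic}(a) gives $w_0^-=u_0$. Since
$w^-\ne u_0$, the same results give $w^-\prec u_0$. In particular $0\notin\overline{P_{w^-}}$.

In general $P_{u_0}$ has finitely many components $\omega_i$, because by Theorem
\ref{thm:known}(i),(ii) each of them contains a ball of fixed radius inside $B_2$. We construct $w_i^-$
for each cone $u_0\one_{\omega_i}$ and redefine $w^-:=\sum_iw_i^-$. This sum is a minimizer. Indeed, if
$\hat w$ is a competitor for it, then $\min\{\hat w,u_0\one_{\omega_i}\}$ is a competitor for $w_i^-$.
By \eqref{eq:minmax} and the minimality of $u_0$,
\[
J(\hat w)\ge J(\min\{\hat w,u_0\})=\sum_iJ\big(\min\{\hat w,u_0\one_{\omega_i}\}\big)
\ge\sum_iJ(w_i^-)=J(w^-).
\]
Property (i) and the monotonicity in $\lambda$ pass to the sum.

\emph{Step 6: proof of {\rm(ii)} and {\rm(iii)}.} Let $w=w^\pm$. By monotonicity,
$\Phi:=\pm(W-x\cdot\nabla W)$ is a nonnegative solution of \eqref{eq:lin} in $P_w$. Suppose that it
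vanishes at some $x\in P_w$. Then it vanishes on the component of $x$, and so $W(tx)=tW(x)$ for all
$t>0$. This gives $0\in\overline{P_w}$ and $w(0)=0$, which (i) excludes for either sign. Hence $\Phi>0$
in $P_w$, and (iii) follows from Theorem \ref{thm:monotone} with $a=\pm1$ and $b=0$.

The positivity of $\Phi$ also shows that each inequality in (ii) is strict on the positivity set of the
smaller function. Theorems \ref{thm:pos} and \ref{thm:neg} extend the strict inequality to the closure
of that set.
\end{proof}

\section{The role of the free boundary condition}\label{sec:sharp}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
For $k\in\{0,1\}$ let $\Theta_k(t):=\int_0^t(\tau^\gamma+k)^{-1/2}d\tau$. These are increasing
bijections of $[0,\infty)$, with $\Theta_1<\Theta_0$ on $(0,\infty)$. Put
$u:=\Theta_0^{-1}((x_N)_+)$ and $v:=\Theta_1^{-1}((x_N)_+)$. In $\{x_N>0\}$ we have $0<u<v$ and
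\[
(\partial_Nu)^2=u^\gamma,\qquad(\partial_Nv)^2=v^\gamma+1 .
\]
Differentiating these identities gives \eqref{eq:main}. For $\gamma>0$ they also show that $u$ and $v$
are locally Lipschitz. Finally $|\nabla U|^2=1$ and $|\nabla V|^2=1+v^{-\gamma}$, and the latter tends
to $1$ at $\{x_N=0\}$ if $\gamma<0$.
\end{proof}

\begin{remark}[Components]
The alternative in Theorem \ref{thm:pos}(i) has to be stated on each component. The functions given by
$U=(x_N)_+$ and $V=|x_N|$ are distinct $C^1$ solutions which agree on $P_u$. For $\gamma\ge1$ both are
minimizers, by convexity of $J$.
\end{remark}

\begin{remark}[Open questions]
We do not know whether Theorem \ref{thm:neg} holds for the viscosity solutions of \cite{DS2}. Our proof
uses minimality for the compactness of blow-ups, for the size of the singular set and in Lemma
\ref{lem:basic}. We also do not claim that the leaves in Theorem \ref{thm:foliation} are unique up to
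dilation.
\end{remark}

\end{document}
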